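\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremMain}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\HHh}{\mathcal{H}^1}
\newcommand{\IED}{I^{\operatorname{ED}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Small entropy on totally regular continua]
{A short construction of exactly Devaney chaotic maps with small entropy on totally regular continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Spitalsk\'y proved that every non-degenerate totally regular continuum carries an exactly Devaney chaotic map of finite entropy, and that the entropy can be made arbitrarily small if the continuum contains a non-disconnecting free arc or arbitrarily large generalized stars. We give a short self-contained proof. Its main step is an elementary construction of a path which fills the continuum and along which a height function oscillates at a uniform rate. The required maps are then factors of Lipschitz maps of an interval, a star or a circle.
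\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $f$ be a continuous selfmap of a compact metric space $X$. It is \emph{transitive} if for any nonempty open sets $U,V$ some image $f^n(U)$, $n\ge1$, meets $V$. It is \emph{exact} if every nonempty open set is mapped onto $X$ by some iterate. When $X$ is infinite and the periodic points are dense, we call $f$ \emph{Devaney chaotic} if it is transitive, \emph{totally Devaney chaotic} if all its iterates are transitive, and \emph{exactly Devaney chaotic} if it is exact. We write $h(f)$ for the topological entropy and put
$$
 \IED(X)=\inf\{h(f):\ f:X\to X\text{ is exactly Devaney chaotic}\}.
$$

How much entropy these properties force depends on the space. For transitive maps the least possible value is $(1/2)\log2$ on the interval \cite{Blo82} and $(1/n)\log2$ on the $n$-star \cite{AKLS}, whereas $\IED(X)=0$ for every graph $X$ other than a tree \cite{ARR}. Exactly Devaney chaotic maps exist on all non-degenerate Peano continua \cite{KV}, but in that generality the infimum of their entropies is not known, see \cite[Question~5.5]{KKO}.

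A continuum is \emph{totally regular} if, given any countable set $P$, each point has arbitrarily small neighborhoods whose boundaries are finite and miss $P$. These are the continua which have finite length in some compatible metric; they include all graphs and dendrites. An arc $A\subseteq X$ is \emph{free} if $A$ without its end points is open in $X$, and it \emph{does not disconnect} $X$ if $X\setminus\{x\}$ is connected for each non-end point $x$ of $A$. The continuum $X$ \emph{contains arbitrarily large generalized stars} if for each $k$ one can find $a\in X$ and $k$ components of $X\setminus\{a\}$ whose closures are mapped onto one another by homeomorphisms fixing $a$. Our aim is a simple proof of the following result.

\begin{theoremMain}[\v Spitalsk\'y \cite{SpB}]
Let $X$ be a non-degenerate totally regular continuum. Then $\IED(X)<\infty$. Suppose in addition that $X$ contains arbitrarily large generalized stars, or a free arc which does not disconnect $X$. Then for every $\eps>0$ there are on $X$
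\begin{itemize}
 \item a Devaney chaotic map which is not totally Devaney chaotic, and
 \item an exactly Devaney chaotic map,
\end{itemize}
both with entropy in $(0,\eps)$. In particular, $\IED(X)=0$.
\end{theoremMain}

The original proof, the only one we know of, occupies two papers. In \cite{SpA} the continuum is represented as a monotone inverse limit of graphs. A new metric and a parametrization are built on each graph and carried to the limit, which yields the so-called length-expanding Lipschitz maps. In \cite{SpB} these metrics and maps are glued together, the entropy is estimated by a theory of $P$-Lipschitz maps, and periodic points are obtained from a theorem on spaces with a disconnecting interval. The later paper \cite{SpC} on dendrites uses the same tools.

We need none of them, for two reasons. First, we keep an arbitrary geodesic metric of finite length and only rescale the \emph{values} of the distance from a point, which we regard as heights. We then walk through the continuum in such a way that the $n$-th descent has height exactly $2^{-n}$ (with two exceptions), going further down than necessary if need be. Expansion follows by summing a geometric series. Second, our maps are factors of Lipschitz maps of a star or a circle, so all their dynamical properties can be checked there. Apart from basic properties of entropy and of continua, we quote only two classical facts, stated in Section~\ref{SS:continua}.

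Several ideas are borrowed. From \cite{SpA} come the plan of factoring through the interval by means of a surjective path and a distance function, the two-sided estimate which their composition should satisfy, and the use of rapidly decreasing lengths. Growing a closed walk by inserting loops and passing to a limit is the usual proof of Wa\.zewski's theorem that a continuum of finite length is a Lipschitz image of an interval; see \cite{AO} for that theorem. The cyclic pattern with one shortcut in Section~\ref{S:proof} is that of \cite{SpB}, which follows \cite{AKLS,ARR}, and edges of geometrically growing lengths appear in an example in \cite{SpB}.

Section~\ref{S:prelim} collects the standard facts. In Section~\ref{S:path} we construct the path and the height function, and in Section~\ref{S:proof} we deduce the Main Theorem.

\section{Preliminaries}\label{S:prelim}

Throughout, $I=[0,1]$, the letter $J$ stands for a non-degenerate compact interval, and $\abs{\cdot}$ applied to a subset of $\RRR$ is its Lebesgue measure. Composition of maps is often written as juxtaposition.

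\subsection{Topological entropy and factors}\label{SS:entropy}

A map $f:X\to X$ is a \emph{factor} of $F:S\to S$ if $f\Phi=\Phi F$ for some continuous surjection $\Phi:S\to X$. In that case $h(f)\le h(F)$, and each of transitivity, exactness and density of periodic points passes from $F$ to $f$. We also use $h(f^n)=nh(f)$ and the following two facts.
\begin{enumerate}
 \item[(E1)] If $S$ is a graph with a path metric and $F:S\to S$ is $\lambda$-Lipschitz, $\lambda\ge1$, then $h(F)\le\log\lambda$. Indeed, $S$ has a $\delta\lambda^{-n}$-dense subset with $O(\lambda^n/\delta)$ points, and this set is $(n,\delta)$-spanning.
 \item[(E2)] An exact map $f$ of a non-degenerate space has positive entropy. Indeed, some $f^n$ maps each of two disjoint closed balls onto the whole space, so $h(f^n)\ge\log2$.
\end{enumerate}

\subsection{Totally regular continua}\label{SS:continua}

Totally regular continua are locally connected, and it is clear from the definition that their subcontinua are totally regular. Denote by $\HHh$ the one-dimensional Hausdorff measure and by $B(x,s)$ the closed ball. A \emph{geodesic} is an isometric copy of a compact interval, possibly a point. The two classical facts are these.
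\begin{enumerate}
 \item[(F1)] Every totally regular continuum $Y$ has a compatible metric in which $\HHh(Y)<\infty$ and any two points are joined by a geodesic (\cite{EH,Eil44}; see also \cite{Fre92}).
 \item[(F2)] If $Y$ is a metric space with $\HHh(Y)<\infty$, then $\limsup_{s\to0}\HHh(B(x,s))/2s\le1$ for $\HHh$-almost every $x\in Y$ (\cite[2.10.19(5)]{Fed}).
\end{enumerate}

\subsection{Doubling maps}\label{SS:doubling}

Call a continuous map $u:I\to I$ \emph{doubling} if
$$
 \abs{u(J)}\ge\min\{1,2\abs{J}\}\qquad\text{for every }J\subseteq I.
$$
Doubling maps are surjective, and their compositions are doubling. For such a map and any $J\subseteq I$ there is $n\ge1$ with $u^n(J)=I\supseteq J$, so $u^n$ has a fixed point in $J$. Hence \emph{every doubling map is exactly Devaney chaotic}.

\section{Doubling maps which factor through a continuum}\label{S:path}

This section is devoted to the following statement.

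\begin{proposition}\label{P:main}
Let $Y$ be a non-degenerate totally regular continuum and $a,b\in Y$. There are a continuous surjection $\varphi:I\to Y$ and a continuous map $\psi:Y\to I$ such that
\begin{enumerate}
 \item[(a)] $\varphi(0)=a$, $\varphi(1)=b$, $\psi(a)=0$ and, if $a\ne b$, $\psi(b)=1$;
 \item[(b)] $\psi\varphi:I\to I$ is doubling and Lipschitz; if $a=b$, it is $360$-Lipschitz.
\end{enumerate}
\end{proposition}

\subsection{Trees and heights}

Give $Y$ a metric $d$ as in (F1), and choose a point $o$ at which the inequality in (F2) holds. Nonempty open sets contain arcs and so have positive measure. Hence, if $a\ne b$, we can take $o$ with $d(o,a)<d(o,b)$. Put $\rho(x)=d(o,x)$ and multiply $d$ by a constant so that $\rho(Y)=I$. By the choice of $o$ we can fix $s\in(0,1)$ with
\begin{equation}\label{EQ:ball}
 \HHh(B(o,s))<3s.
\end{equation}

Take a dense sequence $x_1,x_2,\dots$ in $Y$ with $\rho(x_1)=1$, and let $T_0=\{o\}$. For $n\ge1$, follow a geodesic from $x_n$ to $o$ until it first meets $T_{n-1}$, say at $y_n$. Let $A_n$ be the part traversed (possibly a single point), and put
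$$
 T_n=T_{n-1}\cup A_n,\qquad B_n=\rho(A_n).
$$
Then $T_n$ is a tree, the sets $A_n\setminus\{y_n\}$ are pairwise disjoint, $\rho$ maps $A_n$ isometrically onto $B_n=[\rho(y_n),\rho(x_n)]$, and $B_1=I$.

Write $[x,x']$ for the arc in $T_n$ between two of its points. By induction on $n$, the arc $[o,x]$ has length $\rho(x)$, so $\rho$ is an isometry on it. Any $[x,x']$ is the union of a subarc of $[o,x]$ and a subarc of $[o,x']$, and it lies in every subcontinuum of $T_n$ containing $x$ and $x'$. Therefore
\begin{equation}\label{EQ:diam}
 \diam C\le2\abs{\rho(C)}\qquad\text{for every subcontinuum $C$ of }T_n.
\end{equation}

The lengths of the intervals $B_n$ are summable. A change of scale makes them decay geometrically.

\begin{lemma}\label{L:scale}
There are an increasing homeomorphism $\alpha:I\to I$ and an index $m\ge2$ such that $\abs{\alpha(B_n)}\le r_n$ for all $n$, where
$$
 r_1=r_m=1\qquad\text{and}\qquad r_n=2^{-n}\quad\text{for }n\ne1,m.
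$$
\end{lemma}

\begin{proof}
Let $N(t)$ be the number of indices $n$ with $t\in B_n$. For $0<v\le1$,
$$
 \int_0^v N(t)\,dt=\sum_n\HHh(A_n\cap B(o,v))\le\HHh(B(o,v)).
$$
Taking $v=1$ we see that $N$ is finite almost everywhere. Taking $v=s$ and using \eqref{EQ:ball} we see that $N\le2$ on a set of positive measure. As $B_1=I$, there is thus $m\ge2$ for which $E=I\setminus\bigcup_{n\ne1,m}B_n$ has positive measure. Put
$$
 w(t)=\inf\{2^{-n}:\ t\in B_n\}+c\,\mathbf 1_E(t).
$$
The first term is at most $1/2$, so we can choose $c>0$ with $\int_0^1w=1$. We have $w>0$ wherever $N$ is finite, and $w\le2^{-n}$ on $B_n$ for $n\ne1,m$. So $\alpha(t)=\int_0^tw$ is as required.
\end{proof}

We call $\eta=\alpha\rho:Y\to I$ the \emph{height}. Note that $\eta(a)<\eta(b)$ if $a\ne b$.

\subsection{Walks on the trees}

The usual walk around $T_n$ may visit many short arcs at nearly the same height, and so spend a long time while its height hardly changes. To prevent this, we let it descend by exactly $r_n$ after reaching $x_n$.

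\begin{lemma}\label{L:walk}
For every $n\ge1$ there is a continuous map $\gamma_n:\RRR\to T_n$ which maps every compact interval of length $5$ onto $T_n$ and satisfies
\begin{equation}\label{EQ:osc}
 \abs{J}/18\le\abs{\eta\gamma_n(J)}\le\abs{J}\qquad\text{whenever }\abs{J}\le2.
\end{equation}
\end{lemma}

\begin{proof}
To have room for descending, attach to $T_n$ an auxiliary arc $[-1,0]$ by identifying $0$ with $o$, and put $\eta(t)=t$ on this arc. Call the resulting tree $T_n^*$. For $x\in T_n$, the height maps the arc of $T_n^*$ from $-1$ to $x$ homeomorphically onto $[-1,\eta(x)]$.

Let $p_n=2(r_1+\dots+r_n)$, so that $2\le p_n\le5$ for $n\ge1$. We construct loops $\beta_n:[0,p_n]\to T_n^*$ based at $o$ with two properties:
\begin{enumerate}
 \item[(i)] $\eta\beta_n$ is piecewise linear, with slope $-1$ on $n$ disjoint open intervals of lengths $r_1,\dots,r_n$, called \emph{descents}, and with slope $+1$ elsewhere;
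 \item[(ii)] every point of $T_n$ is visited at some time outside the descents.
\end{enumerate}
Start with $p_0=0$ and $\beta_0(0)=o$. Given $\beta_{n-1}$, take a time outside the descents at which it visits $y_n$. On the arc from $-1$ to $x_n$ let $z_n$ be the point of height $\eta(x_n)-r_n$. By Lemma~\ref{L:scale}, $y_n$ lies between $z_n$ and $x_n$. At the chosen time insert the following loop along this arc, with the height changing at unit speed:
$$
 \text{up from $y_n$ to $x_n$,\quad down to $z_n$,\quad up to $y_n$.}
$$
It takes time $2r_n$, cuts no earlier descent, adds one descent of length $r_n$, and covers $A_n$ on its first leg. This gives $\beta_n$.

Extend $\beta_n$, together with its descents, periodically to $\RRR$. Let $\abs{J}\le2$ and $\omega=\abs{\eta\beta_n(J)}$. We claim that $\abs{J}\le9\omega$. This is obvious if $\omega\ge1$, so assume that $\omega<1$. Each descent meets $J$ in an interval of length at most $\omega$. Since $\abs{J}\le p_n$, the descents contained in $J$ have distinct indices. Their lengths are therefore distinct powers of $2$ not exceeding $\omega$, and add up to at most $2\omega$. At most two other descents meet $J$. So the total time $D$ spent descending during $J$ is at most $4\omega$. The net gain of height over $J$ is $\abs{J}-2D$, and it is at most $\omega$. The claim follows.

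Finally, fold the auxiliary arc onto $A_1$. That is, let $\pi:T_n^*\to T_n$ be the identity on $T_n$ and send $t\in[-1,0]$ to the point of $A_1$ of height $-t$. Put $\gamma_n=\pi\beta_n$. Then $\eta\gamma_n$ is the absolute value of $\eta\beta_n$, so it is $1$-Lipschitz and $\abs{\eta\gamma_n(J)}\ge\omega/2$. This proves \eqref{EQ:osc}. The remaining assertion follows from (ii) and $p_n\le5$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{P:main}]
By \eqref{EQ:diam}, \eqref{EQ:osc} and the uniform continuity of $\alpha^{-1}$, the maps $\gamma_n:\RRR\to Y$ are equicontinuous. By the Arzel\`a--Ascoli theorem a subsequence converges, uniformly on compact sets, to a map $\gamma:\RRR\to Y$, which again satisfies \eqref{EQ:osc}. If $\abs{J}=5$, then the compact set $\gamma(J)$ contains every $T_n$, and so it equals $Y$.

Choose $t_0$ with $\gamma(t_0)=a$, and then $\ell\in[5,10]$ with $\gamma(t_0+\ell)=b$. The path $\varphi(t)=\gamma(t_0+\ell t)$, $t\in I$, goes from $a$ to $b$ and is onto $Y$. The function $\eta\varphi$ is $10$-Lipschitz. For $J\subseteq I$, applying \eqref{EQ:osc} to a subinterval of $t_0+\ell J$ of length $2\abs{J}$ gives
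$$
 \abs{\eta\varphi(J)}\ge\abs{J}/9.
$$
Let $Z(t)=\dist(t,2\ZZZ)$. This function is $1$-Lipschitz, and $\abs{Z(K)}\ge\min\{1,\abs{K}/2\}$ for every compact interval $K$. Define
$$
 \psi(x)=Z\big(M(\eta(x)-\eta(a))\big).
$$
Here $M=36$ if $a=b$; otherwise $M\ge36$ is chosen so that $M(\eta(b)-\eta(a))$ is an odd integer. Then (a) holds, and $\psi\varphi$ is doubling and $10M$-Lipschitz.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

\subsection{Finite entropy}

\begin{lemma}\label{L:finite}
Every non-degenerate totally regular continuum $X$ has an exactly Devaney chaotic map with entropy at most $\log360$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:main} to $X$ with $a=b$. The map $\varphi\psi:X\to X$ is a factor, via $\varphi$, of the $360$-Lipschitz doubling map $\psi\varphi$. Now use Section~\ref{SS:doubling} and (E1).
\end{proof}

\subsection{Arbitrarily small entropy}

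Let $k\ge2$, and read indices modulo $k+1$. A \emph{$k$-decomposition} of $X$ consists of non-degenerate subcontinua $X_0,\dots,X_k$ covering $X$, points $a_0,\dots,a_k$ with $a_i,a_{i+1}\in X_i$, and homeomorphisms $g_i:X_i\to X_{i+1}$ for $1\le i<k$ with $g_i(a_i)=a_{i+1}$ and $g_i(a_{i+1})=a_{i+2}$. We require one of the following:
\begin{enumerate}
 \item[(S)] all the $a_i$ coincide, and any two of the $X_i$ meet only in this point;
 \item[(C)] the $a_i$ are distinct, $X_{i-1}\cap X_i=\{a_i\}$ for all $i$, and the other pairs of the $X_i$ are disjoint.
\end{enumerate}

\begin{lemma}\label{L:small}
Suppose that a totally regular continuum $X$ has a $k$-decomposition. For $i=0,k$ let $\varphi_i,\psi_i$ be as in Proposition~\ref{P:main} for $(X_i,a_i,a_{i+1})$, and let $L$ be a Lipschitz constant for both maps $u_i=\psi_i\varphi_i$. Then $X$ has a Devaney chaotic map which is not totally Devaney chaotic, and an exactly Devaney chaotic map, both with positive entropy at most $(1/k)\log(3L^2)$.
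\end{lemma}

\begin{proof}
\emph{The maps.} Put $\varphi_i=g_i^{-1}\varphi_{i+1}$ for $i=k-1,\dots,1$. Then each $\varphi_i$ is a path from $a_i$ to $a_{i+1}$ onto $X_i$. Let $S$ be a graph with edges $E_0,\dots,E_k$, parametrized by homeomorphisms $e_i:I\to E_i$: in case (S) the star with center $e_0(0)=\dots=e_k(0)$, and in case (C) the circle with $e_i(1)=e_{i+1}(0)$. The equations $\Phi e_i=\varphi_i$ define a continuous surjection $\Phi:S\to X$.

Let $\sigma:I\to E_1\cup E_2$ be the path from $e_1(0)$ to $e_1(1)$ which runs along $E_1$ and, at the common vertex of $E_1$ and $E_2$, makes a detour to the other end of $E_2$ and back. It is parametrized so that each third of $I$ is mapped onto a whole edge, affinely in the parameter of that edge. For $\tau=e_1$ and for $\tau=\sigma$, define $F:S\to S$ and $f:X\to X$ by
\begin{align*}
 Fe_0&=\tau u_0, & Fe_i&=e_{i+1}\quad(1\le i<k), & Fe_k&=e_0u_k,\\
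 f|_{X_0}&=\Phi\tau\psi_0, & f|_{X_i}&=g_i\quad(1\le i<k), & f|_{X_k}&=\varphi_0\psi_k.
\end{align*}
By Proposition~\ref{P:main}(a) the formulas agree at common points, where they give $e_i(0)\mapsto e_{i+1}(0)$ and $a_i\mapsto a_{i+1}$. So both maps are continuous. Composing with each $e_i$ shows that $f\Phi=\Phi F$; thus $f$ is a factor of $F$. Note that $F(E_i)\supseteq E_{i+1}$ for all $i$, and that $F$ maps each edge into an arc.

\emph{Entropy.} Let $\lambda=(3L^2)^{1/k}$. Give $S$ the path metric in which $e_i$ has constant speed $\lambda^i$ for $1\le i\le k$, and $e_0$ has constant speed $3L\lambda$. The speed of $\tau$ is at most $3\lambda^2$. So $F$ multiplies lengths by at most
$$
 \frac{3\lambda^2\cdot L}{3L\lambda}=\lambda\ \text{ on }E_0,\qquad
 \lambda\ \text{ on }E_1,\dots,E_{k-1},\qquad
 \frac{3L\lambda\cdot L}{\lambda^k}=\lambda\ \text{ on }E_k.
$$
By (E1), $h(f)\le h(F)\le\log\lambda$.

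\emph{Devaney chaos.} Call $e_i(J)$ a \emph{segment} of \emph{size} $\abs{J}$. If $i\ne0$, its $F$-image is a segment in $E_{i+1}$ of no smaller size. If $i=0$, its image contains a segment in $E_1$ or $E_2$ of size at least $\abs{u_0(J)}\ge\min\{1,2\abs{J}\}$. For $\tau=\sigma$ this holds because one of the thirds of $I$ contains at least a third of $u_0(J)$, and $\sigma$ triples sizes there.

Thus any segment $K_0$ starts a chain of segments with $F(K_j)\supseteq K_{j+1}$, whose sizes never decrease and are doubled, up to size $1$, at each of its infinitely many passages through $E_0$. The chain reaches a whole edge. From there we may continue it, using $F(E_i)\supseteq E_{i+1}$, to any prescribed edge. Hence $F$ is transitive.

Now end the chain with the edge $K_n$ that contains $K_0$, where $n\ge1$. Each $K_j$ is mapped into an arc, so every subarc of $K_{j+1}$ is the image of a subarc of $K_j$. Going backwards we get an arc $K\subseteq K_0$ with $F^n(K)=K_n\supseteq K$, and hence a fixed point of $F^n$ in $K_0$. So $F$, and with it $f$, is Devaney chaotic.

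\emph{The case $\tau=e_1$.} Here $f(X_i)=X_{i+1}$ for all $i$. The proper closed set $X_0$ is $f^{k+1}$-invariant and has nonempty interior, so $f^{k+1}$ is not transitive. Since $f^{k+1}\varphi_0=\varphi_0u_ku_0$, the map $f^{k+1}|_{X_0}$ is a factor of the doubling map $u_ku_0$. It is therefore exact, and $h(f)>0$ by (E2).

\emph{The case $\tau=\sigma$.} Here $F(E_0)\supseteq E_2$, so $F^k(E_0)\supseteq E_0$. Also $F^k(E_i)\supseteq E_{i-1}$ for all $i$. Consequently $F^{jk}(E_0)\supseteq E_0\cup E_{-1}\cup\dots\cup E_{-j}$, and $F^{k^2}(E_0)=S$. As every segment has an iterated image containing $E_0$, the map $F$ is exact. So $f$ is exact, and $h(f)>0$ by (E2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion follows from Lemma~\ref{L:finite}. For the second, by Lemma~\ref{L:small}, it is enough to find $k$-decompositions for all $k\ge2$ with $L$ independent of $k$.

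Suppose that $X$ contains arbitrarily large generalized stars. Take a point $a$ and $k+1$ components of $X\setminus\{a\}$ as in the definition. By local connectedness, every component $C$ of $X\setminus\{a\}$ is open and has closure $C\cup\{a\}$. Let $X_1,\dots,X_k$ be the closures of $k$ of the chosen components, and let $X_0$ be the union of $\{a\}$ and all the other components of $X\setminus\{a\}$. This is a $k$-decomposition of type (S), and we may take $L=360$.

Suppose that $A$ is a free arc, with end points $p,q$, which does not disconnect $X$. The set $X_0=(X\setminus A)\cup\{p,q\}$ is closed. To see that it is connected, suppose it is split into two disjoint nonempty closed sets. If one of them contains both $p$ and $q$, then adding $A$ to it gives a separation of $X$. Otherwise every non-end point of $A$ separates $X$. Both are impossible.

Cut $A$ into consecutive subarcs $X_1,\dots,X_k$ by points $p=a_1,a_2,\dots,a_{k+1}=q$. This gives a $k$-decomposition of type (C). The triple $(X_0,a_0,a_1)=(X_0,q,p)$ does not depend on $k$, and $(X_k,a_k,a_0)$ is homeomorphic to $(I,0,1)$. So the same maps $u_0$ and $u_k$, and hence the same $L$, serve for all $k$.
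\end{proof}

\begin{remark}
The pieces $X_1,\dots,X_k$ in case (C) need not be arcs. The last argument gives the conclusion of the Main Theorem whenever $X$ has $k$-decompositions for infinitely many $k$ in which the triples $(X_0,a_0,a_1)$ and $(X_k,a_k,a_0)$ fall into finitely many homeomorphism types. We do not address the conjecture of \cite{SpB} that $\IED$ vanishes on all totally regular continua other than trees.
\end{remark}

\end{document}
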